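# A short proof that 2-tough graphs are fractionally Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that a connected graph on at least three vertices that is not fractionally Hamiltonian has a non-Hamiltonian chordal spanning supergraph. He deduced that 10-tough graphs are fractionally Hamiltonian. Chen and Tang lowered 10 to 2 by proving that 2-tough chordal graphs are Hamiltonian. We prove the 2-tough theorem directly, by counting degrees in a greedy spanning tree. The same method gives a short proof of Wang's supergraph theorem. The only outside fact used in these proofs is that a point outside the convex hull of a finite set can be strictly separated from it by a hyperplane.

## 1. Introduction

Graphs are finite and simple. Let $G=(V,E)$ have $n$ vertices, and let $c(G)$ be its number of components. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$.

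The graph $G$ is *$t$-tough* if $|S|\ge t\,c(G-S)$ whenever $c(G-S)\ge2$. It is *chordal* if every cycle of length at least four has a chord. It is *fractionally Hamiltonian* if there is a function $f:E\to[0,1]$ such that
$$f(E)=n\qquad\text{and}\qquad f(\partial S)\ge 2\quad\text{for all }\emptyset\ne S\subsetneq V,$$
where $f(F)=\sum_{e\in F}f(e)$.

We give new proofs of two theorems.

**Theorem 1.** *Every 2-tough graph on at least three vertices is fractionally Hamiltonian.*

**Theorem 2.** *Every graph on at least three vertices that is not fractionally Hamiltonian has a non-Hamiltonian chordal spanning supergraph.*

### Previous results

Theorem 1 was conjectured by Scheinerman and Ullman [10, Conjecture 2.3.6].

Wang [11, Theorem 1] proved Theorem 2 for connected graphs. His proof takes an optimal dual solution of the linear program over all cuts and uncrosses it to a laminar family. It represents that family by a tree metric and applies Gavril's characterization of chordal graphs.

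Wang then deduced that every 10-tough graph on at least three vertices is fractionally Hamiltonian [11, Theorem 2]. This step needs the theorem of Kabela and Kaiser [8] that 10-tough chordal graphs are Hamiltonian, which rests on the Aharoni–Haxell theorem on hypergraph matchings. Wang also points out a gap in a 2009 claimed proof of the conjecture.

Huang [7] lowered the constant for chordal graphs to 5. Chen and Tang [3] lowered it to 2, by a long induction using clique trees, auxiliary bipartite graphs and matching exchanges. They combined this with Wang's supergraph theorem to obtain Theorem 1. Theirs is the only previous proof of Theorem 1 that I know.

### What is new

The main contribution is the two proofs.

- Theorem 1, which contains Wang's 10-tough theorem, is proved without chordal graphs, Theorem 2, or any theorem on Hamilton cycles or matchings.
- Theorem 2 is proved by an edge exchange, without uncrossing, tree metrics or Gavril's theorem.

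Both follow from the elementary lemma in Section 2, and both are complete by the end of Section 4. We do not reprove the Hamiltonicity theorems for chordal graphs, since they are no longer needed here.

Section 5 has two supplements. One derives Wang's application to resistance curvature, with constant 2. The other, which appears to be new, shows that the constant in Theorem 1 cannot be lowered below $13/8$.

The tools are classical. The use of 1-trees with vertex weights is due to Held and Karp [6]. Sorting weights and summing by parts is familiar from the analysis of the greedy algorithm [5]. The chordal completion in Section 4 is the elimination game of Parter [9].

## 2. An ordering criterion

Let $n\ge3$, and fix any vertex $r\in V$. A *1-tree* of $G$ is a spanning tree of $G-r$ together with two edges of $G$ at $r$. We allow these to be the same edge taken twice, and we count edges and degrees with multiplicity. Thus a 1-tree $T$ has $n$ edges, and $d_T(r)=2$.

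An *ordering* is a listing $v_1,\dots,v_n$ of $V$ with $v_n=r$. Write $L_k=\{v_1,\dots,v_k\}$. A 1-tree $T$ is *front-loaded* for the ordering if
$$\sum_{v\in L_k}d_T(v)\ \ge\ 2k\qquad(1\le k\le n-2).\tag{1}$$
For $k=n-1$, the two sides are equal for every 1-tree.

**Lemma 3.** *Suppose that $G$ has a front-loaded 1-tree for every ordering. Then there is a random 1-tree of $G$ in which every vertex has expected degree 2, and $G$ is fractionally Hamiltonian.*

*Proof.* Suppose there is no such random 1-tree. Then $0$ lies outside the convex hull of the vectors $(d_T(v)-2)_{v\ne r}$. By separation, there are real numbers $\lambda(v)$ such that
$$\sum_{v\ne r}\lambda(v)\bigl(d_T(v)-2\bigr)>0\qquad\text{for every 1-tree }T.$$
Choose an ordering with $\lambda(v_1)\le\dots\le\lambda(v_{n-1})$, and let $T$ be front-loaded for it. The partial sums $s_k=\sum_{i\le k}(d_T(v_i)-2)$ are nonnegative, and $s_{n-1}=0$. Summation by parts gives
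$$\sum_{v\ne r}\lambda(v)\bigl(d_T(v)-2\bigr)=\sum_{k=1}^{n-2}\bigl(\lambda(v_k)-\lambda(v_{k+1})\bigr)s_k\le0,$$
a contradiction.

So the random 1-tree exists. Let $f(e)$ be the expected multiplicity of $e$ in it. Then $f\ge0$, $f(E)=n$, and the edges at each vertex have total weight 2.

Every nontrivial cut is $\partial S$ for some nonempty $S\subseteq V\setminus\{r\}$. A 1-tree induces a forest on $S$, so it has at most $|S|-1$ edges inside $S$. Hence
$$f(\partial S)\ge 2|S|-2(|S|-1)=2.$$
Finally, since $n\ge3$, each edge $uv$ satisfies $2\le f(\partial\{u,v\})=4-2f(uv)$. Thus $f(uv)\le1$. ∎

## 3. Proof of Theorem 1

Let $G$ be 2-tough. Then $G$ and $G-r$ are connected. Moreover,
$$|N(L)|\ge 2\,c(G[L])\qquad\text{whenever }1\le|L|\le n-2.\tag{2}$$
Indeed, every component of $G[L]$ is a component of $G-N(L)$. If $G-N(L)$ is disconnected, (2) follows from toughness. Otherwise $G[L]=G-N(L)$ is connected, and $|N(L)|=n-|L|\ge2$.

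Given an ordering, build $T$ as follows.

> For $k=1,\dots,n-1$, and for each component $C$ of $G[L_{k-1}]$ containing a neighbour of $v_k$, join $v_k$ to its earliest neighbour in $C$. Finally, join $r$ twice to its earliest neighbour.

By induction on $k\le n-1$, the graph $T[L_k]$ is a forest whose components have the same vertex sets as those of $G[L_k]$. Since $G-r$ is connected, $T$ is a 1-tree.

Now let $1\le k\le n-2$. The forest $T[L_k]$ has $k-c(G[L_k])$ edges. Each vertex of $N(L_k)$ has its earliest neighbour in $L_k$, and the construction joins it to that neighbour. So at least $|N(L_k)|$ edges of $T$ leave $L_k$. By (2),
$$\sum_{v\in L_k}d_T(v)\ \ge\ 2\bigl(k-c(G[L_k])\bigr)+|N(L_k)|\ \ge\ 2k.$$
Thus $T$ is front-loaded, and Lemma 3 applies. ∎

## 4. Proof of Theorem 2

Suppose that every chordal spanning supergraph of $G$ is Hamiltonian. Fix an ordering. By Lemma 3, it suffices to find a front-loaded 1-tree of $G$.

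As long as some vertex $v$ has two nonadjacent later neighbours $a,b$, add the edge $ab$. The final graph is chordal: on any cycle of length at least four, the two neighbours of the earliest vertex are joined by a chord. So the final graph has a Hamilton cycle. This cycle is a front-loaded 1-tree, because all its degrees are 2.

Now remove the added edges in reverse order, maintaining a front-loaded 1-tree $T$ of the current graph. Suppose that the next edge to be removed is $ab$, and that it was added because of $v$. The edges $va$ and $vb$ are still present. Also $v\ne r$, since $v$ precedes $a$ and $b$.

If $T$ does not use $ab$, keep $T$. Otherwise, name the ends of $ab$ as follows.

- If one end is $r$, call that end $b$.
- If neither end is $r$, deleting $ab$ splits the tree $T-r$ into two components. Let $b$ be the end in the component not containing $v$.

Replace each copy of $ab$ in $T$ by $vb$. In the first case only the edges at $r$ change. In the second case $vb$ reconnects the two components. Either way, the result is a 1-tree avoiding $ab$.

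The replacement moves degree from $a$ to the earlier vertex $v$ and changes no other degree, so (1) is preserved. When all the added edges have been removed, $T$ is a front-loaded 1-tree of $G$. ∎

## 5. Two supplements

### Resistance positivity

We use Devriendt's characterization of resistance positivity ([4, Theorem 3.8], as stated in [11]). A connected graph is *resistance positive* if and only if some probability distribution on its spanning trees gives every tree positive probability and every vertex expected degree less than 2.

Wang proved the next statement for 10-tough graphs. The constant 2 also follows by combining [11] with [3].

**Corollary 4.** *Every 2-tough graph is resistance positive.*

*Proof.* The case $n\le2$ is immediate. For $n\ge3$ and each choice of $r$, Section 3 and Lemma 3 give a random 1-tree with all expected degrees 2. Delete one of its two edges at $r$. This leaves a random spanning tree with all expected degrees at most 2, in which $r$ has degree 1.

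Choosing $r$ uniformly at random makes every expected degree at most $2-1/n$. Now mix in the uniform distribution on spanning trees with a sufficiently small positive probability. ∎

### A lower bound on the constant

Scheinerman and Ullman [10] constructed graphs that are not fractionally Hamiltonian and have toughness approaching $3/2$. We improve this to $13/8$. The construction follows the scheme of Bauer, Broersma and Veldman [2], and the vertex-weight argument is modelled on [1, 11].

**Proposition 5.** *For every $t<13/8$, some $t$-tough graph on at least three vertices is not fractionally Hamiltonian.*

*Proof.* Let $\ell\ge2$ and $m=4\ell+1$. A *gadget* consists of a path $xyy'x'$, a vertex $a$ adjacent to all four path vertices, and a vertex $b$ adjacent to $y$ and $y'$. Take $m$ disjoint gadgets, and make all copies of $a$ and $b$ into a clique $K$. Obtain $G$ by adding a set $U$ of $\ell$ vertices, each adjacent to every other vertex.

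*Toughness.* Suppose $c=c(G-S)\ge2$. Then $U\subseteq S$, and at most one component of $G-S$ meets $K$. Every other component lies in the path of a gadget. Each path contains at most two components, so $c\le2m+1$.

If a path contains a component, then $S$ contains $a$ and at least one more vertex of that gadget. If it contains two components, then $S$ contains at least three vertices of the gadget, because deleting $a$ and just one other vertex leaves at most one component of the gadget avoiding $b$. Hence $|S|\ge\ell+\frac32(c-1)$, and
$$\frac{|S|}{c}\ge\frac32+\frac{\ell-3/2}{8\ell+3}.$$
The right side tends to $13/8$ as $\ell\to\infty$.

*Obstruction.* Set $\lambda=0$ on the copies of $x,x'$, $\lambda=1$ on the copies of $y,y'$, $\lambda=2$ on $K$, and $\lambda=4$ on $U$. Give each edge $uv$ the cost $w(uv)=\lambda(u)+\lambda(v)$.

Suppose $f$ witnesses fractional Hamiltonicity. The singleton cuts and $f(E)=n$ force total weight 2 at every vertex. Therefore
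$$\sum_e w(e)f(e)=2\sum_v\lambda(v)=12m+8\ell.$$

For $j=0,1,2,3$, the spanning subgraph formed by the edges of cost at most $j$ has, respectively,
$$c_j=6m+\ell,\quad 4m+\ell,\quad 2m+\ell,\quad m+\ell$$
components. Summing the cut inequalities over these components gives $f(\{e:w(e)>j\})\ge c_j$. Hence
$$\sum_e w(e)f(e)\ge c_0+c_1+c_2+c_3=13m+4\ell>12m+8\ell,$$
a contradiction. ∎

## References

1. G. Agrahari, C. Bibby, S. Boros, H. J. Garcia, F. Heidercheidt and Z. Wang, *On some structural properties of graphs with non-negative resistance curvature*, arXiv:2607.13169 (2026).
2. D. Bauer, H. J. Broersma and H. J. Veldman, *Not every 2-tough graph is Hamiltonian*, Discrete Appl. Math. 99 (2000), 317–321.
3. N. Chen and Y. Tang, *Hamiltonicity of 2-tough chordal graphs*, arXiv:2612.16583 (2026).
4. K. Devriendt, *Graphs with nonnegative resistance curvature*, Ann. Comb. (2026).
5. J. Edmonds, *Matroids and the greedy algorithm*, Math. Programming 1 (1971), 127–136.
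6. M. Held and R. M. Karp, *The traveling-salesman problem and minimum spanning trees*, Oper. Res. 18 (1970), 1138–1162.
7. X. Huang, *A necessary and sufficient Hall condition for hypergraphs*, arXiv:2608.10193 (2026).
8. A. Kabela and T. Kaiser, *10-tough chordal graphs are Hamiltonian*, J. Combin. Theory Ser. B 122 (2017), 417–427.
9. S. Parter, *The use of linear graphs in Gauss elimination*, SIAM Rev. 3 (1961), 119–130.
10. E. R. Scheinerman and D. H. Ullman, *Fractional Graph Theory*, Wiley, 1997, Section 2.3.
11. Z. Wang, *Toughness bounds for fractional Hamiltonicity and resistance positivity*, arXiv:2609.03412 (2026).
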